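\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\io}{\iota}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\ov}{\overline}
\newcommand{\cV}{\mathcal V}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vfill
\begin{center}
{\Large\bf The Supersymmetry Gap in Four Dimensions}
\vskip 2cm
\textbf{Abstract}
\end{center}
\begin{quote}
We classify the configurations that preserve more than half of the supersymmetry in four-dimensional $N$-extended supergravity, for every $N$ and for arbitrary matter and gauging. Locally, such a configuration is a Minkowski or $AdS_4$ vacuum, the Bertotti--Robinson solution, or the Kowalski-Glikman plane wave. The field equations follow and are not assumed. For $N=1,2,3,4,5,6,8$, the largest non-maximal number of Killing spinors on a simply connected spacetime is $2,4,10,12,14,16,24$ respectively. In particular, no $N=2$ theory has a simply connected solution with five, six or seven Killing spinors.
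\end{quote}
\vfill
\end{titlepage}

\section{Introduction}

The systematic study of supersymmetric solutions began with Tod's work on minimal $N=2$, $D=4$ supergravity \cite{tod}. Solutions with at least one Killing spinor have since been described in the minimal gauged theory \cite{ck} and, in the timelike class, in matter-coupled $N=2$ theories \cite{mo} and in ungauged extended theories \cite{mov}. At the other extreme, maximally supersymmetric solutions are known for general gaugings \cite{hlv,ll}.

Less is known about which numbers of Killing spinors occur in between. In eleven dimensions, 30 Killing spinors imply 32 \cite{ggp11}, and \cite{dgs} lowers this threshold under assumptions on the flux. In four dimensions, Grover, Gutowski and Sabra \cite{ggs} proved that a simply connected configuration of minimal $N=2$ gauged supergravity with six Killing spinors has eight; see also \cite{cckmr}. In matter-coupled $N=1$ theories, three Killing spinors imply four \cite{ggp}. Both statements fail for discrete quotients \cite{fgs,ggp}. For larger $N$ there are restrictions on the supersymmetry of maximally symmetric vacua \cite{adfl,gst}.

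Here we treat all four-dimensional supergravities together and determine every configuration with more than $2N$ of the $4N$ possible Killing spinors. The solutions that appear are familiar, as is the fact that plane waves can preserve more than half of the supersymmetry \cite{clp,gh}. The new result is that the list is complete, whatever the matter content and gauging. The theorem of \cite{ggs} is the case of six Killing spinors in the minimal gauged $N=2$ theory.

The analysis of \cite{ggs} puts the spinor normal to the Killing spinors into a canonical form. That becomes impractical when the normal space is large. We instead show that every null direction is the Dirac current of a Killing spinor of one simple form, and then let the direction vary. The dimension count behind this is close to the one in the homogeneity theorem of Figueroa-O'Farrill and Hustler \cite{fh}. That more than half of the supersymmetry implies the field equations was shown in eleven dimensions in \cite{fs}.

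Section 2 collects the properties of the theories that we need and constructs the canonical Killing spinors. Section 3 states and proves the classification, and derives the allowed numbers of Killing spinors. Section 4 contains our conclusions.

\section{Supersymmetric configurations of extended supergravity}

\subsection{Gauged supergravity in four dimensions}

Let $N\in\{1,\dots,6,8\}$. We consider any two-derivative Lagrangian Poincar\'e supergravity with positive kinetic terms. It may contain chiral multiplets ($N=1$), hypermultiplets ($N=2$) and vector multiplets ($N\le4$). Any gauging obeying the usual linear and quadratic constraints is allowed, as are superpotentials and Fayet--Iliopoulos terms. We work in a duality frame in which the gauging is electric.

The supersymmetry parameters take values in a Hermitian bundle $W$ of rank $N$. The derivative $\nabla$ includes the R-symmetry connection on $W$. Elements of $W\otimes W$ are regarded as matrices mapping $\ov W$ to $W$, with $u\wedge w=uw^T-wu^T$. The adjoints of $v\wedge$ and $z\wedge$, for $v\in W$ and $z\in\Lambda^2W$, are written $i_{\bar v}$ and $i_{\bar z}$. On $\Lambda^2W$ we use the product $(z,z')=\frac12\bar z_{ij}z'^{ij}$.

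The scalars are denoted by $\phi$ and their gauge covariant derivative by $D\phi$. For $N\ge2$ the field strengths and their duals form a symplectic vector
\begin{equation}
G^M=\cV^M(T)+\text{c.c.}+\dots
\end{equation}
Here the graviphoton field strength $T$ is a self-dual two-form with values in $\Lambda^2W$, and $\cV^M$ is linear and depends on $\phi$. The dots stand for the \emph{matter field strengths}, among which we count the singlet field strength of $N=6$. For $N=1$ we have $T=0$. If $X_M$ are the gauge generators, we put $X(z)=\cV^M(z)X_M$.

The gauging adds shifts to the fermion variations. The gravitino shift is a symmetric matrix $S\in W\otimes W$. We collect all spin-$\frac12$ shifts in one linear map $Y$ defined on $W$. Its component for the dilatino is $A:W\to\Lambda^3W$.

We use four standard properties of these theories. A general account is in \cite{trig}, and \cite{n2,sw,n6,dwst} treat $N=2,4,6,8$ in detail.

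\begin{enumerate}
\item[(P1)] \emph{Covariance.} $S$, $Y$ and $\cV$ are gauge covariant functions of $\phi$. They are therefore parallel when $D\phi=0$. A gauge transformation that fixes a point of the scalar manifold acts unitarily on $W$ and preserves $S$, $Y$ and $\cV$ at that point.

\item[(P2)] \emph{Ward identity.} The potential $V$ satisfies
\begin{equation}\label{ward}
Y^\dagger Y=c_0\,S\bar S+V\,\mathbf 1,\qquad c_0>0 .
\end{equation}

\item[(P3)] \emph{Moment maps.} The R-symmetry transformation $Q(z)$ that accompanies $X(z)$ is given by
\begin{equation}\label{moment}
Q(z)^\dagger v=c_1\,S\bar z\,v+c_2\,i_{\bar z}Av ,
\end{equation}
where $c_1,c_2$ are non-zero numbers and the last term is absent for $N\le2$. When $D\phi$ and the matter field strengths vanish, the self-dual part of the curvature of $W$ is $Q(T)$.

\item[(P4)] \emph{Closure and locality.} The commutator of two supersymmetries contains the gauge transformation $X(z)+\ov{X(z)}$, where $z\in\Lambda^2W$ is the scalar bilinear of the two parameters. The generators obey $[X_M,X_N]=-X_{MN}{}^PX_P$ and $\Omega^{MN}X_M\otimes X_N=0$, with $\Omega$ the symplectic form.
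\end{enumerate}
Equation (\ref{moment}) is the usual decomposition of the $T$-tensor into fermion shifts. It cancels the variations of the action that are linear in the gravitino, in $\bar T$ and in the gauge coupling. The values of $c_0,c_1,c_2$ will not matter.

At a point of the scalar manifold, set
\begin{equation}
W_0=\ker Y,\qquad W_1=W_0^\perp,\qquad N_0=\dim_{\mathbb C}W_0 .
\end{equation}
If $N_0>0$ the point is called a \emph{supersymmetric vacuum}, and it is a critical point of $V$ \cite{trig}. By (\ref{ward}), $W_0$ is then the lowest eigenspace of $S\bar S$, with eigenvalue $-V/c_0\ge0$. Since $(S\bar S)S=S(\bar SS)$, the matrix $S$ is block diagonal on $W_0\oplus W_1$. Its block on $W_1$ is non-degenerate. In a Minkowski vacuum, where $V=0$,
\begin{equation}\label{mink}
W_0=\ker\bar S,\qquad W_1=\operatorname{im}S .
\end{equation}

In a vacuum the spin-$\frac12$ variations vanish for all parameters with values in $W_0$. Apply (P4) to the scalars. It shows that $X(z)$ and $\ov{X(z)}$ fix the vacuum for every $z\in\Lambda^2W_0$. By (P1), for such $z$,
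\begin{equation}\label{stab}
Q(z)\text{ and }Q(z)^\dagger\text{ preserve }W_0\text{ and }W_1,\text{ and leave }S,\ Y\text{ invariant.}
\end{equation}

\subsection{Spinors and the Killing spinor equations}

Let $\Delta=\mathbb C^2$ be the space of Weyl spinors, with symplectic form $\br{\cdot}{\cdot}$. Complex tangent vectors are spanned by the products $a\bar b$ with $a,b\in\Delta$. The future null vectors are those of the form $o\bar o$. A self-dual two-form is a symmetric form $T(a,c)$ on $\Delta$. In all formulae the arguments $a,b,\dots$ are inserted after differentiating.

A supersymmetry parameter is a section $\ep$ of $\Delta\otimes W$, which has real rank $4N$. We write $\ep(a)=\br{\ep}{a}\in W$. If $\br o\io=1$, then
\begin{equation}
\ep=o\otimes\ep(\io)-\io\otimes\ep(o).
\end{equation}
When $\ep$ is inserted in a spinor slot of a tensor, this expansion is understood. The gravitino equation is
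\begin{equation}\label{kse}
\nabla_{a\bar b}\,\ep(c)=M(a,c)\,\ov{\ep(b)},\qquad M(a,c)=T(a,c)+\br ac S .
\end{equation}
Note that $S^\dagger=\bar S$ and $T(a,c)^\dagger=-\ov{T(a,c)}$.

The spin-$\frac12$ variations have the same form in every multiplet. The derivatives $D\phi$ of the scalars in a multiplet form a one-form $P$ with values in $\Lambda^rW$. For $\ep=s\otimes v$, and up to non-zero numerical coefficients,
\begin{align}
\delta\chi(a)&=F(a,s)\wedge v+i_{\bar v}P(a\bar s)+\br sa\,Y_\chi v ,\label{alg1}\\
\delta\chi'(\bar b)&=v\wedge P(s\bar b)+i_{\bar v}F'(\bar b,\bar s)+\ov{\br sb}\;\ov{Y_{\chi'}v} .\label{alg2}
\end{align}
These expressions extend additively to all $\ep$. The field strengths $F$ and $F'$ take values in $\Lambda^{r-2}W$ and $\Lambda^{r+2}W$, and forms of degree outside $0,\dots,N$ are absent. The cases are as follows.
\begin{itemize}
\item In the supergravity multiplet, $r=4$, $F=T$ and $Y_\chi=A$. For $N=6$, $F'$ is the singlet field strength.
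\item In a vector multiplet, $r=2$ and $F$ is its field strength.
\item In a chiral multiplet or hypermultiplet, $r=1$ and there is no $F$ or $F'$.
\end{itemize}
For $N=8$, for $N=4$ vector multiplets and for hypermultiplets, reality conditions make (\ref{alg2}) equivalent to (\ref{alg1}). For the ungauged supergravity and vector multiplets, these are equations (2.12)--(2.16) of \cite{mov} in two-component notation. Gauging only covariantises the derivatives and adds the shifts.

A \emph{Killing spinor} is a solution of (\ref{kse}) for which all the variations (\ref{alg1}) and (\ref{alg2}) vanish. We denote by $n$ the real dimension of the space of Killing spinors.

\subsection{Curvature}

We decompose the commutator of derivatives as in \cite{pr}:
\begin{equation}\label{comm}
[\nabla_{a\bar b},\nabla_{c\bar d}]=\ov{\br bd}\;\Box(a,c)+\br ac\,\ov\Box(\bar b,\bar d),
\end{equation}
where
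\begin{align}
\Box(a,c)\,\ep(e)&=\Psi(a,c,e,\ep)+\lambda\big(\br ae\ep(c)+\br ce\ep(a)\big)+Q(a,c)\,\ep(e),\label{box1}\\
\ov\Box(\bar b,\bar d)\,\ep(e)&=\Phi(e,\ep;\bar b,\bar d)-Q(b,d)^\dagger\ep(e).\label{box2}
\end{align}
These formulae fix the normalisation of the Weyl spinor $\Psi$, the trace-free Ricci spinor $\Phi$ and the real multiple $\lambda$ of the scalar curvature. In $AdS_4$ we have $\lambda>0$. The matrix $Q(a,c)$ is the self-dual curvature of $W$.

Given a basis with $\br o\io=1$, we abbreviate
\begin{gather}
T_0=T(o,o),\qquad T_1=T(o,\io),\qquad Q_1=Q(o,\io),\nonumber\\
\Phi_{00}=\Phi(o,o;\bar o,\bar o),\qquad\Phi_{01}=\Phi(o,o;\bar o,\bar\io),\qquad\Phi_{11}=\Phi(o,\io;\bar o,\bar\io).
\end{gather}

\subsection{Canonical Killing spinors}

Suppose that spacetime is connected and that $n>2N$. A solution of (\ref{kse}) is determined by its value at one point. The values of the Killing spinors at a point $p$ therefore form a real $n$-dimensional subspace of $\Delta\otimes W$. For any $o\ne0$, the subspace $o\otimes W$ has real dimension $2N$. Since $n+2N>4N$, the two subspaces intersect non-trivially.

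Hence, \emph{for every point $p$ and every non-zero $o\in\Delta$, there is a Killing spinor with}
\begin{equation}\label{can}
\ep|_p=o\otimes u,\qquad u^\dagger u=1 .
\end{equation}
We call such a Killing spinor canonical. The vector $u$ depends on $p$ and $o$, and no regularity of this dependence will be needed. At $p$ we have $\ep(o)=0$ and $\ep(\io)=u$. It follows from (\ref{kse}) that
\begin{equation}\label{still}
\nabla_{c\bar o}\,\ep\,|_p=0\qquad\text{for all }c\in\Delta .
\end{equation}

\section{Solutions with more than 1/2 supersymmetry}

The result is the following.

\medskip\noindent\textbf{Theorem.} \emph{Consider a smooth bosonic configuration of one of the theories of Section 2.1 on a connected, simply connected spacetime, with $n>2N$. Then $D\phi=0$, the scalars lie in a supersymmetric vacuum, the matter field strengths vanish, and one of the following holds.}
\begin{enumerate}
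\item[(i)] \emph{$T=0$, spacetime is locally Minkowski space or $AdS_4$, and $n=4N_0$.}
\item[(ii)] \emph{Spacetime is locally the Bertotti--Robinson geometry $AdS_2\times S^2$ with equal radii, and $n=8$. This requires $N=2$ or $N=3$.}
\item[(iii)] \emph{Spacetime is locally the Kowalski-Glikman wave}
\begin{equation}\label{kg}
ds^2=2dx^+dx^--\mu^2(x_1^2+x_2^2)(dx^+)^2+dx_1^2+dx_2^2 ,
\end{equation}
\emph{and $n=2N_0+4$. This requires $N_0\ge N-1$.}
\end{enumerate}
\emph{In cases (ii) and (iii) the vacuum has $V=0$ and $N_0\ge2$, and $T=t\,\omega$. Here $\omega\in\Lambda^2W_0$ is parallel and decomposable, and $t$ is a parallel self-dual two-form, non-null in case (ii) and null in case (iii).}

\emph{All these configurations solve the field equations. Conversely, every Minkowski vacuum with $N_0\ge2$ carries both solutions, with $8$ and $2N_0+4$ Killing spinors respectively.}

\medskip\noindent\textbf{Corollary.} \emph{As the matter content and the gauging vary, the numbers of Killing spinors on simply connected spacetimes are as follows.}
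\begin{center}
\begin{tabular}{c|c|c}
$N$ & all values $n>2N$ that occur & largest value $n<4N$\\ \hline
1 & 4 & 2\\
2 & 8 & 4\\
3 & 8, 10, 12 & 10\\
4 & 10, 12, 16 & 12\\
5 & 14, 20 & 14\\
6 & 16, 24 & 16\\
8 & 20, 24, 32 & 24
\end{tabular}
\end{center}

The theorem is proved in Sections 3.1--3.5 and the corollary in Section 3.6.

\subsection{The algebraic equations}

Evaluate (\ref{alg1}) and (\ref{alg2}) on a canonical Killing spinor, with $a=b=o$. The shifts drop out, leaving
\begin{equation}
F(o,o)\wedge u+i_{\bar u}P(o\bar o)=0,\qquad u\wedge P(o\bar o)+i_{\bar u}F'(\bar o,\bar o)=0 .
\end{equation}
The operators $u\wedge$ and $i_{\bar u}$ are adjoint and square to zero, so their images are orthogonal. Each of the four terms therefore vanishes separately.

The anticommutator of $u\wedge$ and $i_{\bar u}$ is the identity, so $P(o\bar o)=0$. In a vector multiplet $F$ has degree zero, so $F(o,o)=0$. For $N=6$, $F'$ has top degree, so $F'(\bar o,\bar o)=0$. Since $p$ and $o$ are arbitrary,
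\begin{equation}
D\phi=0\quad\text{and all matter field strengths vanish.}
\end{equation}
By (P1), $S$ and $Y$ are parallel. Thus $W_0$ and $W_1$ are parallel subbundles and $V$ is constant. By (P3), $Q(a,c)=Q(T(a,c))$.

The supergravity multiplet also gives $T_0\wedge u=0$, which is automatic for $N\le2$. Hence
\begin{equation}\label{dec}
T_0=u\wedge w\quad\text{for some }w\perp u .
\end{equation}

On an arbitrary Killing spinor, the remaining algebraic conditions are
\begin{equation}\label{dil}
T(a,o)\wedge\ep(\io)-T(a,\io)\wedge\ep(o)+A\,\ep(a)=0
\end{equation}
and the vanishing of all the other shifts on $\ep(a)$. Equation (\ref{dil}) holds throughout spacetime. Differentiate it along $c\bar o$ at $p$ for a canonical Killing spinor, and use (\ref{still}). This gives
\begin{equation}\label{wedge}
(\nabla_{c\bar o}T)(a,o)\wedge u=0\qquad\text{for all }a,c .
\end{equation}
For $N\le2$ this is again automatic.

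\subsection{The integrability conditions}

Since $S$ is parallel, differentiating (\ref{kse}) gives
\begin{align}\label{int}
[\nabla_{a\bar b},\nabla_{c\bar d}]\,\ep(e)={}&(\nabla_{a\bar b}T)(c,e)\,\ov{\ep(d)}-(\nabla_{c\bar d}T)(a,e)\,\ov{\ep(b)}\nonumber\\
&+M(c,e)\ov{M(b,d)}\,\ep(a)-M(a,e)\ov{M(d,b)}\,\ep(c).
\end{align}
We compare this with (\ref{comm})--(\ref{box2}) for a canonical Killing spinor, taking $b=e=o$. The terms containing $Q$ then vanish. The four choices $(a,c,d)=(o,\io,o)$, $(o,o,\io)$, $(o,\io,\io)$ and $(\io,o,\io)$ give
\begin{align}
\Phi_{00}\,u&=-T_0\bar T_0u,\label{n1}\\
\Psi(o,o,o,o)\,u&=(\nabla_{o\bar o}T)(o,o)\,\bar u,\label{n2}\\
\big(\Psi(o,o,o,\io)+\Phi_{01}\big)u&=(\nabla_{o\bar o}T)(\io,o)\,\bar u-T_0(\bar T_1-\bar S)u,\label{n3}\\
\big(\Psi(o,o,o,\io)-\Phi_{01}\big)u&=(\nabla_{\io\bar o}T)(o,o)\,\bar u+T_0(\bar T_1+\bar S)u.\label{n4}
\end{align}

For any $z\in\Lambda^2W$ we have $u^T\bar zu=0$, so (\ref{dec}) implies
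\begin{equation}\label{prod}
-T_0\,\bar z\,u=(z,T_0)\,u .
\end{equation}
Equation (\ref{n1}) therefore says that $\Phi_{00}=(T_0,T_0)$. This is an identity of polynomials in $o$ and $\bar o$. Polarising it, we find
\begin{equation}\label{ricci}
\Phi(a,c;\bar b,\bar d)=\big(T(b,d),T(a,c)\big).
\end{equation}

Next, multiply (\ref{n2}) by $u^\dagger$. The right side vanishes because $T$ is an antisymmetric matrix. Hence $\Psi(o,o,o,o)=0$ for all $o$, and so $\Psi=0$. Equation (\ref{n2}) becomes $(\nabla_{o\bar o}T)(o,o)\,\bar u=0$.

By (\ref{prod}) and (\ref{ricci}), $\Phi_{01}u=-T_0\bar T_1u$. The difference of (\ref{n3}) and (\ref{n4}) is then
\begin{equation}
J(o,\bar o)\,\bar u=0,\qquad J(e,\bar b)=(\nabla_{o\bar b}T)(\io,e)-(\nabla_{\io\bar b}T)(o,e).
\end{equation}
The tensor $J$ is the divergence of $T$ and does not depend on the choice of basis.

If $z\in\Lambda^2W$ satisfies both $z\wedge u=0$ and $z\bar u=0$, then $z=0$. Using (\ref{wedge}), we conclude that
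\begin{equation}
(\nabla_{o\bar o}T)(o,o)=0,\qquad J(o,\bar o)=0
\end{equation}
for every $o$. After polarisation, these say that both irreducible parts of $\nabla T$ vanish. We have shown that
\begin{equation}\label{par}
\Psi=0,\qquad\nabla T=0,\qquad\nabla\Phi=0 .
\end{equation}

With (\ref{par}), the integrability condition for an arbitrary $\ep$ splits into two parts:
\begin{align}
\lambda\big(\br ae\ep(c)+\br ce\ep(a)\big)+Q(a,c)\ep(e)&=M(c,e)\bar S\ep(a)+M(a,e)\bar S\ep(c),\label{I}\\
\Phi(e,\ep;\bar b,\bar d)-Q(b,d)^\dagger\ep(e)&=M(\io,e)\ov{T(b,d)}\ep(o)-M(o,e)\ov{T(b,d)}\ep(\io).\label{II}
\end{align}

\subsection{Solutions with $T=0$}

In this case $\Psi=\Phi=Q=0$, so the curvature is constant. Equation (\ref{II}) is trivial and (\ref{I}) reads $S\bar S\ep(a)=\lambda\ep(a)$. The algebraic equations read $Y\ep(a)=0$. Since Killing spinors exist, $W_0\neq0$ and $\lambda=-V/c_0\ge0$.

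The connection defined by (\ref{kse}) preserves $\Delta\otimes W_0$ and is flat on it. Hence $n=4N_0$. This is case (i).

\subsection{Solutions with $T\ne0$}

We first show that $T$ has a single direction in $\Lambda^2W$. Choose any $o$ with $T_0\ne0$. By adding a multiple of $o$ to $\io$, we can arrange that $(T_0,T_1)=0$, that is, $\Phi_{01}=0$.

Since $\Phi$ is parallel, it is annihilated by $\Box(o,\io)$. From (\ref{box1}) and the conjugate of (\ref{box2}), the action of this operator on an undotted index $\kappa$ and a dotted index $\bar\kappa$ is
\begin{equation}
\Box(o,\io)\,\kappa(o)=-\lambda\,\kappa(o),\qquad
\Box(o,\io)\,\ov{\kappa(o)}=\ov{\Phi_{01}}\;\ov{\kappa(\io)}-\Phi_{11}\ov{\kappa(o)} .
\end{equation}
Thus $0=\Box(o,\io)\Phi_{00}=-2(\lambda+\Phi_{11})\Phi_{00}$. As $\Phi_{00}\neq0$,
\begin{equation}\label{neg}
\lambda=-\Phi_{11}=-(T_1,T_1)\le0 .
\end{equation}

Now insert a canonical Killing spinor in (\ref{I}) with $(a,c,e)=(\io,\io,o)$ and $(o,\io,\io)$, and in (\ref{II}) with $(e,b,d)=(\io,o,\io)$. The results are
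\begin{align}
T_1\bar Su&=(S\bar S-\lambda)u,\label{m1}\\
Q_1u&=T_1\bar Su+(S\bar S-\lambda)u,\label{m2}\\
\Phi_{11}u-Q_1^\dagger u&=-(T_1+S)\bar T_1u .\label{m3}
\end{align}
Let $x=|\bar Su|^2-\lambda$, which is real. The first two equations give $u^\dagger T_1\bar Su=x$ and $u^\dagger Q_1u=2x$. Their conjugates are $u^\dagger S\bar T_1u=-x$ and $u^\dagger Q_1^\dagger u=2x$. Multiplying (\ref{m3}) by $u^\dagger$, we obtain
\begin{equation}
\Phi_{11}=|\bar T_1u|^2+3x .
\end{equation}
Substituting $\Phi_{11}=-\lambda$ yields
\begin{equation}\label{pos}
2\lambda=|\bar T_1u|^2+3|\bar Su|^2\ge0 .
\end{equation}
Together, (\ref{neg}) and (\ref{pos}) force
\begin{equation}\label{zero}
\lambda=0,\qquad T_1=0,\qquad\bar Su=0 .
\end{equation}

So wherever $T(o,o)\ne0$, the derivative of the quadratic map $o\mapsto T(o,o)$ is proportional to $T(o,o)$. These values of $o$ form a connected dense set, on which the line spanned by $T(o,o)$ is therefore constant. By (\ref{dec}), at the point $p$,
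\begin{equation}
T(a,c)=t(a,c)\,\omega,\qquad\omega=u\wedge w ,
\end{equation}
where $w$ has been rescaled to unit length. Let $U$ be the plane spanned by $u$ and $w$.

We next show that $U\subset W_0$. Since $\omega\wedge u=0$, the algebraic equations reduce to $Yu=0$. With $\bar Su=0$, the Ward identity gives $V=0$, so (\ref{mink}) applies. The curvature preserves the parallel subbundle $W_0$, so $Q(\omega)$ and $Q(\omega)^\dagger$ preserve it. For $v\in W_0$, however, (\ref{moment}) gives
\begin{equation}
Q(\omega)^\dagger v=c_1S\bar\omega v\in W_1 .
\end{equation}
Both sides must vanish. Taking $v=u$, for which $\bar\omega u=-\bar w$, we get $S\bar w=0$. Hence $w\in W_0$.

Moreover, $Q(\omega)^\dagger$ vanishes on $W_0$, and so does $Q(\omega)$ because it preserves $W_0$. Thus $W_0$ is flat. We may take $\omega$ to be parallel, and then $t$ is parallel as well.

The curvature of spacetime is now
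\begin{equation}
\Psi=0,\qquad\lambda=0,\qquad\Phi=t\otimes\bar t .
\end{equation}
It is parallel, so spacetime is locally symmetric and is determined locally by $t$ at one point. If $t$ is non-degenerate as a form on $\Delta$, this is the curvature of the Bertotti--Robinson solution. If $t$ has rank one, the two-form is null and this is the curvature of (\ref{kg}). These are the two non-flat maximally supersymmetric solutions of minimal ungauged $N=2$ supergravity \cite{kg}.

It remains to count the Killing spinors. Decompose $W$ orthogonally into parallel subbundles,
\begin{equation}
W=U\oplus U'\oplus W_1,\qquad W_0=U\oplus U' .
\end{equation}
Since $T$ acts only on $U$ and $S$ only on $W_1$, equation (\ref{kse}) splits into three independent equations.

\emph{On $\Delta\otimes U$}, we have $S=Q=0$ and $\omega\bar\omega=-\mathbf 1$. Equations (\ref{I}) and (\ref{II}) hold identically, and so do the algebraic equations. This gives eight Killing spinors.

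\emph{On $\Delta\otimes U'$}, equation (\ref{I}) is trivial and (\ref{II}) reads $t(e,\ep)=0$ for all $e$. For non-degenerate $t$ there is no non-zero solution. For null $t$ the solutions form the parallel subbundle $(\ker t)\otimes U'$. The connection is flat on it and the algebraic equations hold. This gives $2(N_0-2)$ Killing spinors.

\emph{On $\Delta\otimes W_1$}, equation (\ref{I}) reads
\begin{equation}
t(a,c)\,Q(\omega)\ep(e)=S\bar S\big(\br ce\ep(a)+\br ae\ep(c)\big).
\end{equation}
Choose a basis with $t(o,o)=0$, and recall that $S\bar S$ is invertible on $W_1$. The component $(a,c,e)=(o,o,\io)$ gives $\ep(o)=0$. The component $(\io,\io,o)$ then gives $\ep(\io)=0$. There are no further Killing spinors.

Hence $n=8$ for non-null $t$, and $n=2N_0+4$ for null $t$. Imposing $n>2N$ gives cases (ii) and (iii).

\subsection{Existence and the field equations}

Take a Minkowski vacuum with $N_0\ge2$ and a decomposable unit element $\omega\in\Lambda^2W_0$. The generators $X(\omega)$ and $\ov{X(\omega)}$ fix the vacuum. Since $S\bar\omega=0$, equations (\ref{moment}) and (\ref{stab}) show that they act trivially on $W_0$. By (P1) they annihilate $\cV(\omega)$ and its conjugate, and by (P4) they commute.

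On either of the two spacetimes, write $t=d\alpha$ locally. Keep the scalars constant, and take as gauge potentials the electric components of
\begin{equation}
\cV^M(\omega)\,\alpha+\text{c.c.}
\end{equation}
The non-abelian terms in the field strengths vanish. We therefore have $D\phi=0$, $T=t\omega$, and no matter field strengths. The count in Section 3.4 applies to this configuration and gives $8$ or $2N_0+4$ Killing spinors.

Finally we check the field equations for any configuration in the theorem. The vector equations hold because $G^M$ is covariantly constant and the scalar currents vanish. In the scalar equations, $V$ is stationary. Each remaining source contains either a matter field strength or the exterior square of $T$ in $\Lambda^4W$; see equations (2.24)--(2.30) of \cite{mov}. These sources vanish because $\omega\wedge\omega=0$. The Einstein equations are those of the vacuum in case (i), and those of minimal ungauged $N=2$ supergravity in cases (ii) and (iii). This proves the theorem.

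\subsection{The allowed numbers of Killing spinors}

To obtain the corollary we need two restrictions on supersymmetric vacua:
\begin{equation}\label{vac}
N_0\ne N-1\ \text{ if }N\ge5,\qquad\qquad N_0\ne3\ \text{ if }N=5 .
\end{equation}
For Minkowski vacua these follow from the multiplet counting of \cite{adfl}. For $AdS_4$ vacua of $N=8$ they are contained in \cite{gst}. We give a direct derivation that also covers the $AdS_4$ vacua of $N=5$ and $N=6$.

For $N\ge5$ there is only the supergravity multiplet. Thus $Y$ consists of $A$ and, for $N=5,6$, the shift $A':\ov W\to\Lambda^5W$ in (\ref{alg2}). Let $k(z)$ and $\tilde k(z)$ be the $\Lambda^4W$ components of the Killing vectors of $X(z)$ and $\ov{X(z)}$ on the scalar manifold. The scalars vary as $\ep\wedge\chi+i_{\bar\ep}\chi'$, which is equation (2.10) of \cite{mov}. By (P4), up to non-zero factors,
\begin{equation}\label{k}
k(v\wedge v')=v\wedge Av'-v'\wedge Av,\qquad
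\tilde k(v\wedge v')=i_{\bar v}A'\bar v'-i_{\bar v'}A'\bar v .
\end{equation}
For $N=5$, the locality condition in (P4) gives
\begin{equation}\label{loc}
\sum_z k(z)\otimes\ov{k(z)}=\sum_z\tilde k(z)\otimes\ov{\tilde k(z)} ,
\end{equation}
where $z$ runs over an orthonormal basis of $\Lambda^2W$. In particular, $k$ and $\tilde k$ have the same image.

For $N=6$ the singlet generator also contributes to (\ref{loc}). Its Killing vector is linear in the $T$-tensor and lies in a $\mathbf{15}$ of $SU(6)$ or its conjugate. The $T$-tensor consists of $S$ in the $\mathbf{21}$, $A$ in the $\mathbf{105}+\mathbf{15}$ and $A'$ in the $\mathbf{35}$, together with their conjugates \cite{n6}. So this contribution vanishes when $A=0$.

For $z\in\Lambda^2W_0$ and $v\in W_1$ we have $\bar zv=0$. Equations (\ref{moment}) and (\ref{stab}) then give
\begin{equation}\label{w1}
Q(z)^\dagger v=c_2\,i_{\bar z}Av\in W_1 .
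\end{equation}
On $W_1$, the matrix $Q(z)^\dagger$ lies in the orthogonal algebra of the non-degenerate form $S|_{W_1}$.

\emph{Suppose that $N_0=N-1$.} Then $W_1$ is a line, spanned by $v$ say, and this orthogonal algebra is zero. So $i_{\bar z}Av=0$ for all $z\in\Lambda^2W_0$. Every component of a three-form has at least two indices in $W_0$, and hence $A=0$. For $N=8$ this already contradicts $W_1\ne0$.

For $N=5,6$ it gives $k=0$, and so $\tilde k=0$. By (\ref{k}), the five-form $A'\bar v$ is annihilated by $i_{\bar v_0}$ for all $v_0\in W_0$, and therefore vanishes. Again $Y=0$, which is a contradiction.

\emph{Suppose that $N=5$ and $N_0=3$.} Let $e_4,e_5$ be an orthonormal basis of $W_1$. By (\ref{w1}), $Av$ has no component in $\Lambda^3W_0$.

If $A'=0$, then $k=0$. Thus $v_0\wedge Av=0$ for all $v_0\in W_0$, so $Av\in\Lambda^3W_0$ and $A=0$. This is impossible, so $A'\neq0$.

For $z\in\Lambda^2W_0$, the matrix $Q(z)^\dagger$ is traceless on $W_1$. It is also traceless on $W_0$, where it equals $c_1S\bar z$. It therefore acts trivially on $\Lambda^5W$, and the invariance of $A'$ provides a non-zero vector in $W_1$ that it annihilates. A non-zero element of $\mathfrak{so}(2,\mathbb C)$ is invertible, so $Q(z)^\dagger=0$ on $W_1$.

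Equation (\ref{w1}) now gives $Av\in W_0\wedge e_4\wedge e_5$. The image of $k$ then lies in $\Lambda^2W_0\wedge e_4\wedge e_5$. But $\tilde k(e_4\wedge e_5)$ is a non-zero element of $\Lambda^3W_0\wedge W_1$, which contradicts (\ref{loc}). This proves (\ref{vac}).

\medskip
The theorem and (\ref{vac}) leave only the values $n>2N$ listed in the table. Each of them occurs:
\begin{itemize}
\item The ungauged theories give $n=4N$ in flat space, and $n=2N+4$ on the wave for $N\ge2$.
\item For $N=3$, the Bertotti--Robinson solution gives $n=8$.
\item For $N=4$ there are gaugings with an $N_0=3$ Minkowski vacuum \cite{tz,dfv}. By Section 3.5 they carry a wave with $n=10$.
\item For $N=8$, the Scherk--Schwarz gaugings include one with an $N_0=6$ Minkowski vacuum \cite{css,flat}, for which $n=24$.
\end{itemize}
A non-flat Ricci-flat pp-wave has $n=2N$ in the ungauged theory. This supplies the last column for $N=1,2$ and completes the proof of the corollary.

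\section{Conclusion}

We have classified, locally, all configurations with more than half of the supersymmetry in four-dimensional supergravity. Each is either a supersymmetric vacuum, or a maximally supersymmetric solution of minimal ungauged $N=2$ supergravity embedded in a Minkowski vacuum. The number of Killing spinors is always even, so no such theory has simply connected preons, that is, solutions with $n=4N-1$. For $N=2$, the obstruction found in \cite{ggs} survives the addition of any vector multiplets, hypermultiplets and gauging, and it starts at five Killing spinors.

The description is particularly short for $N=8$. A solution that is not a vacuum must be the wave with $N_0=8$ and $V=0$. All the shifts then vanish, so the theory is ungauged. Vacua with $N_0=5$ and $V=0$ are excluded in \cite{adfl}, and vacua with $4<N_0<8$ and $V<0$ are excluded in \cite{gst}. Thus $n=20$ occurs only for the wave of the ungauged theory, and the $3/4$-supersymmetric solutions are exactly the Minkowski vacua with $N_0=6$.

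The threshold $n>2N$ cannot be lowered, since the pp-waves with $n=2N$ depend on arbitrary functions. Simple connectivity is also needed, as the examples of \cite{fgs,ggp} show. On a general spacetime the theorem applies to the universal cover. The remaining global problem is therefore to determine which quotients of the solutions found here, allowing for gauge holonomy, keep more than $2N$ Killing spinors.

\end{document}
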